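\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{{\mathbf M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pad}[1]{\langle#1\rangle}
\newcommand{\padL}[1]{\langle#1]}
\newcommand{\padR}[1]{[#1\rangle}
\newcommand{\Start}{\mathsf{Start}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Drop}{\mathsf{Drop}}
\DeclareMathOperator{\mk}{mark}
\DeclareMathOperator{\tl}{tile}
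\DeclareMathOperator{\vc}{vec}
\DeclareMathOperator{\use}{use}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Finite basedness of automatic algebras]{Finite basedness of automatic algebras is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no algorithm can answer the question ``Which finite automatic
algebras are finitely based?'' From each Turing machine we construct a finite
automatic algebra, with eleven letters, that is finitely based if and only if
the machine halts on only finitely many inputs. So neither the finitely based
nor the non-finitely based finite automatic algebras can be recursively
enumerated. In particular, Tarski's finite basis problem is undecidable for
$2$-step strongly solvable groupoids. The proof is elementary, and gives a short
new proof of McKenzie's negative solution to Tarski's problem.
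\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

This paper addresses the question ``Which finite automatic algebras are
finitely based?'' and proves that it has no algorithmic answer.

A partial automaton with state set $Q$ and alphabet $\Sigma$ determines a
groupoid $\M=\langle Q\cup\Sigma\cup\{0\};\cdot\rangle$, called an
\emph{automatic algebra}. Here $Q$, $\Sigma$ and $\{0\}$ are disjoint. The
product $q\cdot a$ is the state reached from $q\in Q$ on reading $a\in\Sigma$, if
there is such a state, and every remaining product is~$0$. We call $\M$
\emph{total} if $q\cdot a\ne0$ for all $q\in Q$ and $a\in\Sigma$. An algebra is
\emph{finitely based} if its equations all follow from finitely many of them. A
finite algebra is \emph{inherently non-finitely based} if it lies in no finitely
based locally finite variety.

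The finite basis question is the reason that automatic algebras were singled
out. Lyndon's groupoid~\cite{Lyn}, the earliest finite algebra known to have no
finite basis, is automatic. Kearnes and Willard~\cite{KW} showed that the
algebras in this class are $2$-step strongly solvable, and that one of them is
inherently non-finitely based. The class was then studied by
Sz\'ekely~\cite{Sz}, by McNulty, Sz\'ekely and Willard~\cite{MSW}, and by
Boozer~\cite{Boo}; see also McNulty's lecture~\cite{McN}. Boozer found
equational conditions that guarantee a finite basis, and an example that is
non-finitely based but not inherently so. More recently, Shaheen and
Willard~\cite{SW} obtained inherently non-finitely based automatic algebras from
group actions. Bentz, Davey, Pitkethly and Willard~\cite{BDPW} used the class to
look for a link between finite basedness and dualizability, and noted that
Boozer's conditions cover all of their dualizable examples. As far as we know,
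it has remained open whether the finitely based members of the class can be
recognized.

For arbitrary finite algebras, the recognition problem is Tarski's finite basis
problem. McKenzie~\cite{McK} proved it undecidable, and Willard~\cite{Wil} gave
a second proof. Both proofs turn a Turing machine into an algebra that is
finitely based exactly when the machine halts. The result transfers to groupoids
by~\cite{McK84}, but this says nothing about automatic algebras. Indeed, the
algebras in \cite{McK,Wil} have a semilattice operation, which no non-trivial
strongly solvable algebra can have.

Our main result (Theorem~\ref{thm:main}) turns a Turing machine $T$ into a
finite total automatic algebra $\M_T$ with eleven letters such that
\[
\M_T \text{ is finitely based}\iff T\text{ halts on only finitely many inputs.}
\]
Thus the finite basis problem for automatic algebras is $\Sigma^0_2$-hard, and
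would remain undecidable even with an oracle for the halting problem
(Corollary~\ref{cor:hard}). No recursively enumerable list of decidable
sufficient conditions can capture finite basedness in this class, and neither
can such a list of obstructions. None of the algebras $\M_T$ is inherently
non-finitely based, and under this restriction the level $\Sigma^0_2$ is exact
(Remark~\ref{rem:exact}). We also show that, when a finite basis exists, there
is no computable bound on the length of its equations
(Theorem~\ref{thm:bound}).

The proof has two independent halves. In Section~\ref{sec:tiles}, we build
automata that see a word only through its two ends and a multiset of local
patterns, which we call tiles. The finite basis question then becomes the
question whether a certain congruence on multisets is generated by relations of
bounded size. (Questions of this shape also arise for equivariant Markov
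bases~\cite{HS}.) In Section~\ref{sec:machine}, we choose the congruence so that
its large indecomposable relations are exactly the long accepting runs of a
queue machine. Extra `repair' tiles make every malformed multiset easy to
rewrite. This last device is modeled on the way that errors are handled by
Gaifman, Mairson, Sagiv and Vardi~\cite{GMSV} in their proof that boundedness of
Datalog programs is undecidable.

\begin{notation}
Throughout, $X$ is a countably infinite set of variables and
$\N=\{1,2,\dotsc\}$. A word $u$ has length $\abs u$, and $c(u)$ is the set of
symbols that occur in it. As in~\cite{BDPW}, products are bracketed from the
left: for $x\in X$ and $u=y_1\dotsm y_n\in X^*$, we write $xu$ for the term
$(\dotsm((xy_1)y_2)\dotsm)y_n$. The \emph{length} of an equation is the number
of occurrences of variables on its longer side. A map $\sigma\colon X\to Y$ is
applied to words and tuples entry by entry.
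\end{notation}

The main proof needs only two outside results: Birkhoff's completeness theorem
for equational logic, and the $\Sigma^0_2$-completeness of the set of Turing
machines that halt on finitely many inputs~\cite[IV.3.2]{Soare}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite basis toolkit}\label{sec:toolkit}

In this section, we translate equational deduction for an automatic algebra into
the rewriting of words. This point of view is standard; compare~\cite{Boo,MSW}.
Fix a finite total automatic algebra $\M$ with $Q$ and $\Sigma$ non-empty.

\begin{definition}\label{def:move}
Let $\theta$ be a congruence on a free monoid or a free commutative monoid, and
let $N\in\N$. An \emph{$N$-move} replaces an element $pus$ by $pvs$, where
$(u,v)\in\theta$ and both $u$ and $v$ are products of at most $N$ generators. We
say that $\theta$ is \emph{$N$-generated} if any two $\theta$-related elements
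are joined by a finite sequence of $N$-moves, and that $\theta$ is
\emph{bounded} if it is $N$-generated for some~$N$.
\end{definition}

\begin{definition}\label{def:sim}
Define the congruence $\sim$ on $X^*$ by setting $u\sim v$ if $c(u)=c(v)$ and
$q\cdot\sigma(u)=q\cdot\sigma(v)$, for all $q\in Q$ and all $\sigma\colon X\to
\Sigma$. Call a groupoid term \emph{proper} if it has the form $xu$, with
$u\in X^*$ and $x\in X\setminus c(u)$, and \emph{improper} otherwise.
\end{definition}

\begin{lemma}\label{lem:eqns}
An equation holds in $\M$ if and only if either both sides are improper, or it
has the form $xu\approx xv$ with both sides proper and $u\sim v$.
\end{lemma}

\begin{proof}
No product lies in $\Sigma$, so a term with a subterm of the form $r(st)$ is
constantly~$0$. So is $xu$ when $x\in c(u)$, since $x$ cannot be both a state
and a letter. Thus improper terms are constantly~$0$. A single variable can take
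a value in $\Sigma$, and so is equal in $\M$ to no other term. If $xu$ is proper
and $u$ is non-empty, then $xu$ is non-zero exactly when $x$ is assigned a state
and each variable in $c(u)$ is assigned a letter. So its term function
determines both $x$ and $c(u)$, and the result follows.
\end{proof}

For $N\in\N$, let $E_N$ consist of the equations
\[
xx\approx yy,\qquad x(yz)\approx xx,\qquad xxy\approx xx,\qquad
xy_1\dotsm y_jx\approx xx\quad(1\le j<N),
\]
together with all equations $xu\approx xv$ such that $u\sim v$, $x\notin c(u)$
and $\abs u,\abs v\le N$. These hold in $\M$, and there are finitely many of
them up to renaming variables.

\begin{lemma}\label{lem:toolkit}
Let $N\in\N$.
\begin{enumerate}
\item If $\M$ has a basis of equations of length at most $N$, then $\sim$ is
  $N$-generated.
\item Assume that
  \begin{itemize}
  \item[$(*)$] whenever $y\in c(u)$, the word $u$ can be taken by $N$-moves to a
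    word that has $y$ among its first $N$ entries.
  \end{itemize}
  Then $E_N$ implies $xu\approx xv$ whenever $u$ and $v$ are joined by
  $N$-moves, and implies $r\approx xx$ for every improper term~$r$. Hence, if
  $\sim$ is also $N$-generated, then $E_N$ is a basis for~$\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $u\sim v$ and choose $x\notin c(u)$. By the completeness theorem, we
can pass from $xu$ to $xv$ by a sequence of steps, each replacing a subterm
$\phi(r)$ by $\phi(r')$, where $\phi$ is a substitution and $r\approx r'$ or
$r'\approx r$ is in the basis. By Lemma~\ref{lem:eqns}, each term in the
sequence is a proper term $xw$.

Consider one step, applied to $xw$. If $r$ is a variable, then $r'=r$ and
nothing changes. Otherwise $\phi(r)=xw'$, for some prefix $w'$ of~$w$. As
$\phi(r)$ is not constantly~$0$, the term $r$ is proper. So $r=zu_0$ and
$r'=zv_0$ with $u_0\sim v_0$. Since $xw'$ is bracketed from the left, $\phi$
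sends each variable in $c(u_0)=c(v_0)$ to a variable. Therefore
$\phi(u_0)\sim\phi(v_0)$, and the step replaces a factor $\phi(u_0)$ of $w$ by
$\phi(v_0)$. This is an $N$-move.

(2): To imitate an $N$-move from $pu_0s$ to $pv_0s$, substitute the term $xp$
for $z$ in $zu_0\approx zv_0$, and then multiply on the right by the entries
of~$s$. This works whether or not $x$ occurs in these words.

The first three equations of $E_N$ say that $xx$ is a constant, that it is a
two-sided zero, and that every term with a subterm $r(st)$ is equal to it. Now
let $x\in c(u)$. By $(*)$, we can derive $xu\approx xpxs$, for some words $p$
and $s$ with $\abs p<N$. So we can derive $xu\approx xx$. The final statement
follows from Lemma~\ref{lem:eqns}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automata that count tiles}\label{sec:tiles}

In this section, we show that a large family of problems about commutative
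monoids can be encoded as finite basis problems for automatic algebras.

\begin{definition}\label{def:tile}
Fix finitely many \emph{types} $1,\dotsc,t$, with arities
$n_1,\dotsc,n_t\in\N$. A \emph{tile} over a set $Y$ is a formal expression
$\tau(y_1,\dotsc,y_{n_\tau})$, where $\tau$ is a type and
$y_1,\dotsc,y_{n_\tau}\in Y$. A \emph{pile} over $Y$ is a finite multiset of
tiles. The piles over $Y$ form a free commutative monoid, which we write
additively. Each map $\sigma\colon Y\to Y'$ sends piles over $Y$ to piles
over~$Y'$.

A \emph{tile theory} gives a congruence $\equiv$ on the piles over each set,
subject to the following conditions:
\begin{itemize}
\item[(T1)] if $P\equiv P'$, then $\sigma(P)\equiv\sigma(P')$ for every
  map~$\sigma$;
\item[(T2)] if $P\not\equiv P'$ over $X$, then there is a set $Z\subseteq X$
  with $\abs Z\le5$ such that $\sigma(P)\not\equiv\sigma(P')$ for every map
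  $\sigma$ on $X$ that satisfies $\sigma^{-1}(\sigma(z))=\{z\}$ for all $z\in Z$;
\item[(T3)] $2g\equiv4g$, for every tile~$g$.
\end{itemize}
We call the theory \emph{$N$-generated}, or \emph{bounded}, if its congruence on
the piles over $X$ is so.
\end{definition}

\begin{example}\label{ex:cycle}
Take a single binary type $e$. Let $P\equiv P'$ mean that the same tiles occur
in $P$ and $P'$, and that each element of $Y$ occurs with the same parity in
both. This is a tile theory. The cycle $P=e(y_1,y_2)+\dotsb+e(y_n,y_1)$, on
distinct variables, satisfies $P\equiv2P$. An $N$-move with $N<n$ involves only
a proper subset of its edges, and so cannot change the parity of the
multiplicity of any edge. Thus this theory is not bounded.
\end{example}

The rest of the section is devoted to the following result.

\begin{theorem}\label{thm:tiles}
For each tile theory with $t$ types, there is a finite total automatic algebra
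$\M$ with eleven letters such that
\begin{enumerate}
\item if the theory is bounded, then $\M$ is finitely based,
\item if $\M$ has a basis of equations of length at most $N$, then the theory is
  $tN$-generated, and
\item $\M$ lies in a finitely based locally finite variety.
\end{enumerate}
The algebra $\M$ can be computed from the arities and an algorithm that
decides~$\equiv$.
\end{theorem}

Fix a tile theory. Let $n$ be the largest arity and put $k:=t+n+4$.

\begin{definition}\label{def:window}
A \emph{window} is a word $W=w_1\dotsm w_k$ of length $k$, over any set. For
each type $\tau$, define
\[
\mk_\tau(W):=(w_1,w_2,w_{k-1},w_k,w_{\tau+2})\quad\text{and}\quad
\tl_\tau(W):=\tau(w_{t+3},\dotsc,w_{t+2+n_\tau}).
\]
A \emph{marker} is a $5$-tuple with distinct entries. For a word $u$ and a
marker $\mu$, let $P_\mu(u)$ be the sum of the tiles $\tl_\tau(W)$, taken over
all types $\tau$ and all occurrences of windows $W$ in $u$ such that
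$\mk_\tau(W)=\mu$.

Two words have the \emph{same ends} if either they are equal, or they both have
length at least $k-1$ and agree in their first $k-1$ entries and in their last
$k-1$ entries.
\end{definition}

Assume that $u$ and $v$ have the same ends, and let $p$ and $s$ be words. Then
$pus$ and $pvs$ have the same ends. Moreover, the windows of $pus$ that do not
lie inside the displayed $u$ match those of $pvs$ that do not lie inside the
displayed~$v$. So, for each marker $\mu$, there is a pile $R$ with
\begin{equation}\label{eq:context}
P_\mu(pus)=P_\mu(u)+R\quad\text{and}\quad P_\mu(pvs)=P_\mu(v)+R.
\end{equation}

\begin{definition}\label{def:M}
Let $\Sigma:=\{a_0,a_1,\dotsc,a_{10}\}$ and $\iota:=(a_1,\dotsc,a_5)$. For
$u,v\in\Sigma^*$, write $u\simeq v$ if $u$ and $v$ have the same ends and
$P_\iota(u)\equiv P_\iota(v)$. By~\eqref{eq:context}, this is a congruence on
$\Sigma^*$, and by (T3) it has finite index. Let $\M$ be the total automatic
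algebra with states $Q:=\Sigma^*/{\simeq}$ and with
$(u/{\simeq})\cdot a:=ua/{\simeq}$.
\end{definition}

If we can decide $\equiv$, then we can compute $\M$ by a breadth-first search
from the empty word. We next identify the congruence $\sim$ of
Definition~\ref{def:sim}.

\begin{claim}\label{cl:sim}
Let $u,v\in X^*$. Then $u\sim v$ if and only if $c(u)=c(v)$, the words $u$ and
$v$ have the same ends, and $P_\mu(u)\equiv P_\mu(v)$ for every marker $\mu$
over~$X$.
\end{claim}

\begin{proof}
The class of the empty word is a state and $\simeq$ is a congruence. So
$u\sim v$ if and only if $c(u)=c(v)$ and $\sigma(u)\simeq\sigma(v)$ for all
$\sigma\colon X\to\Sigma$. For each such $\sigma$, we have
\begin{equation}\label{eq:sum}
P_\iota(\sigma(u))=\sum_{\mu\,:\,\sigma(\mu)=\iota}\sigma(P_\mu(u)),
\end{equation}
and similarly for $v$. Together with (T1), this proves the `if' direction.

Conversely, assume that $u\sim v$. A map $\sigma\colon X\to\Sigma$ preserves
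lengths and can separate any two given variables, so $u$ and $v$ have the same
ends. Suppose that $P_\mu(u)\not\equiv P_\mu(v)$, for some marker
$\mu=(m_1,\dotsc,m_5)$, and choose $Z$ as in (T2). Let $\sigma$ send $m_i$ to
$a_i$, send the remaining elements of $Z$ to distinct letters among
$a_6,\dotsc,a_{10}$, and send all other variables to~$a_0$. Then $\mu$ is the
only marker with $\sigma(\mu)=\iota$. By \eqref{eq:sum} and (T2), we get
$P_\iota(\sigma(u))\not\equiv P_\iota(\sigma(v))$, which is a contradiction.
\end{proof}

We shall use this description to cut every long word into short factors that
commute.

\begin{definition}\label{def:pad}
For a non-empty word $w\in X^*$ with first entry $y$ and last entry $z$, define
the padded words
\[
\pad w:=y^kwz^k,\qquad \padL w:=y^kw,\qquad \padR w:=wz^k.
\]
A \emph{brick} is a word $\pad w$ with $1\le\abs w\le k$. A \emph{framed word}
is a word $\padR p\,B\,\padL s$, where $\abs p=\abs s=k-1$ and $B$ is a product
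of bricks.
\end{definition}

\begin{claim}\label{cl:pad}
Let $u$ be the word $\pad{w_1}\dotsm\pad{w_m}$, possibly with its first $k$
entries, its last $k$ entries, or both, deleted. Then
$P_\mu(u)=P_\mu(w_1)+\dotsb+P_\mu(w_m)$, for every marker~$\mu$.
\end{claim}

\begin{proof}
A window contributes to no $P_\mu$ if its first two entries are equal or its
last two entries are equal. We check that this covers every window that does not
lie inside one of the displayed words~$w_i$.

If such a window starts in $w_i$, then it ends in the padding after $w_i$, and
so its last two entries are equal. If it starts in a padding, then its first two
entries are equal, unless it starts at the last position of the padding after
some~$w_i$. In that case, its other $k-1$ entries lie in the padding before
$w_{i+1}$, and so its last two entries are equal.
\end{proof}

\begin{claim}\label{cl:exchange}
Let $B$ be a product of at most $m$ consecutive bricks in a framed word. Let
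$B'$ be a product of at most $m$ bricks such that $c(B)=c(B')$ and
$P_\mu(B)\equiv P_\mu(B')$ for every marker~$\mu$. Then replacing $B$ by $B'$ is
a $3k(m+1)$-move.
\end{claim}

\begin{proof}
For some $y,z\in X$, the factor $B$ is immediately preceded by $\padR y=y^{k+1}$
and followed by $\padL z=z^{k+1}$. By Claims~\ref{cl:sim} and~\ref{cl:pad}, we
have $\padR y\,B\,\padL z\sim\padR y\,B'\,\padL z$. Each side has length at most
$3km+2k+2$.
\end{proof}

\begin{definition}\label{def:standard}
For a marker $\mu=(m_1,\dotsc,m_5)$ and a tile $g=\tau(y_1,\dotsc,y_{n_\tau})$,
let $W(\mu,g)$ be the window that starts with $m_1m_2$, ends with $m_3m_4$, has
$m_5$ in position $\tau+2$, has $y_i$ in position $t+2+i$, and has $m_1$ in all
other positions. For each type $\tau'\ne\tau$, the tuple
$\mk_{\tau'}(W(\mu,g))$ repeats $m_1$. So $P_\mu(W(\mu,g))=g$, while
$P_\nu(W(\mu,g))$ is empty for each marker $\nu\ne\mu$.

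Let $u\in X^*$ have length at least $k-1$, and let $p$ and $s$ be its prefix and
suffix of that length. A \emph{standard form} of $u$ is a framed word
$\padR p\,B\,\padL s$ in which $B$ consists, in any order, of
\begin{itemize}
\item one brick $\pad y$ for each $y\in c(u)$, and
\item one brick $\pad{W(\mu,g)}$ for each marker $\mu$ and each tile $g$ in
  $P_\mu(u)$, counted with multiplicity.
\end{itemize}
\end{definition}

Put $N_0:=3k(k+t+1)$.

\begin{claim}\label{cl:standard}
Each word $u\in X^*$ of length at least $k-1$ can be taken to any of its
standard forms by $N_0$-moves.
\end{claim}

\begin{proof}
Let $p$ and $s$ be as above, and let $B_0$ be the product of the bricks $\pad y$
with $y\in c(p)$. By Claims~\ref{cl:sim} and~\ref{cl:pad}, we have
\[
p\sim\padR p\,B_0\,\padL p\qquad\text{and}\qquad \padL W\sim\pad W\,\padL{w'},
\]
where $W$ is any window and $w'$ is $W$ without its first entry. Apply the first
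relation at the start of~$u$. Then apply the second to the windows
$W_1,\dotsc,W_m$ of $u$, from left to right. These $N_0$-moves produce the
framed word
\[
\padR p\,B_0\pad{W_1}\dotsm\pad{W_m}\,\padL s.
\]

Now use Claim~\ref{cl:exchange}. We can replace each brick $\pad{W_i}$ by the
bricks $\pad y$, for $y\in c(W_i)$, together with the bricks
$\pad{W(\mk_\tau(W_i),\tl_\tau(W_i))}$, for those $\tau$ such that
$\mk_\tau(W_i)$ is a marker. There are at most $k+t$ of these. We can also
interchange two adjacent bricks, and replace $\pad y\pad y$ by $\pad y$. So we
can reach any standard form of~$u$.
\end{proof}

In particular, condition $(*)$ of Lemma~\ref{lem:toolkit} holds for every
$N\ge N_0$. It is trivial for words of length less than $k-1$. For a longer word
containing $y$, take a standard form whose first brick is~$\pad y$.

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
(1): Assume that the theory is $N$-generated. By Lemma~\ref{lem:toolkit}(2), it
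is enough to show that $\sim$ is bounded. Let $u\sim v$ with $u\ne v$. By
Claim~\ref{cl:sim}, the standard forms of $u$ and $v$ have the same frame and
the same bricks~$\pad y$. By Claim~\ref{cl:standard}, it is enough to join these
standard forms.

Only finitely many markers $\mu$ have $P_\mu(u)\ne P_\mu(v)$, and their entries
lie in $c(u)$. We deal with them one at a time. As $P_\mu(u)\equiv P_\mu(v)$,
there is a sequence of $N$-moves from $P_\mu(u)$ to $P_\mu(v)$. By applying a
retraction of $X$ onto $c(u)$ and using (T1), we can assume that all the piles
in this sequence are over $c(u)$.

Consider one of these moves, from $A+R$ to $A'+R$. Interchange bricks so as to
bring together the bricks $\pad{W(\mu,g)}$, for $g$ in $A$, and the bricks
$\pad y$, for $y$ occurring in $\mu$, $A$ or~$A'$. Within this block, replace
the bricks for $A$ by the corresponding bricks for~$A'$. The old and new blocks
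contain the same variables, and each has at most $N+5+2nN$ bricks. So
Claim~\ref{cl:exchange} applies, with a bound that does not depend on $u$
and~$v$. Hence $\sim$ is bounded.

(2): By Lemma~\ref{lem:toolkit}(1), the congruence $\sim$ is $N$-generated. Let
$P\equiv P'$ over $X$, and choose a marker~$\mu$. Form two framed words $u$ and
$v$, with the same frame, as follows. Both have a brick $\pad y$ for each $y$
occurring in $\mu$, $P$ or~$P'$. In addition, $u$ has a brick $\pad{W(\mu,g)}$
for each $g$ in $P$, and $v$ has one for each $g$ in~$P'$. Then $P_\mu(u)=P$,
$P_\mu(v)=P'$ and $u\sim v$. So $u$ and $v$ are joined by $N$-moves. A word of
length at most $N$ contributes at most $tN$ tiles to~$P_\mu$. By
Claim~\ref{cl:sim} and~\eqref{eq:context}, each $N$-move of words therefore
changes $P_\mu$ by a $tN$-move.

(3): We show that the variety defined by $E_{N_0}$ is locally finite. By (T3)
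and Claim~\ref{cl:exchange}, replacing four adjacent copies of a brick by two is
an $N_0$-move. Now use Lemma~\ref{lem:toolkit}(2) and Claim~\ref{cl:standard}.
Modulo $E_{N_0}$, every term is equal to $xx$, or to some $xu$ with
$\abs u<k-1$, or to some $xu$ where $u$ is a framed word in which each brick is
used at most three times. No new variables are needed, and there are only
finitely many such terms in a given finite set of variables.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tiles that run a queue machine}\label{sec:machine}

In this section, we construct tile theories for which boundedness is hard to
decide. In Example~\ref{ex:cycle}, the obstructions to boundedness were long
cycles. We shall arrange for the obstructions to be long computations instead.
To rule out cycles, we use machines that write faster than they read.

\begin{definition}\label{def:machine}
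A \emph{doubling machine} consists of a finite set $S$ of states, with distinct
elements $s_{\mathrm{in}}$ and $s_{\mathrm{acc}}$, a finite set $\Gamma$ of
symbols, disjoint from $S$ and with an element $\alpha_{\mathrm{in}}$, and a set
of \emph{instructions} $(s,\alpha;s',\beta,\beta')$, where $s,s'\in S$ and
$\alpha,\beta,\beta'\in\Gamma$. An \emph{accepting run of length $m$} is a
sequence of instructions
\[
(s_{i-1},\alpha_i;\,s_i,\alpha_{2i},\alpha_{2i+1}),\qquad i=1,\dotsc,m,
\]
with $s_0=s_{\mathrm{in}}$, $\alpha_1=\alpha_{\mathrm{in}}$ and
$s_m=s_{\mathrm{acc}}$. Note that $m\ge1$.
\end{definition}

Informally, the machine has a queue that initially holds
$\alpha_{\mathrm{in}}$. Each instruction removes one symbol from the front and
adds two at the back. The following routine fact is proved in the appendix.

\begin{proposition}\label{prop:queue}
From a Turing machine $T$ we can compute a doubling machine whose accepting runs
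are in bijection with the inputs on which $T$ halts.
\end{proposition}

For the rest of this section, fix a doubling machine. We shall prove the
following.

\begin{theorem}\label{thm:machine}
From the machine we can compute the arities of a tile theory, and an algorithm
that decides its congruence, such that
\begin{enumerate}
 \item if the accepting runs have bounded length, then the theory is bounded,
   and
 \item if there is an accepting run of length $m$, then the theory is not
   $N$-generated for any $N<2m+3$.
\end{enumerate}
\end{theorem}

We first break runs into small pieces.

\begin{definition}\label{def:piece}
Let $Y$ be a set. A \emph{control atom} is a formal expression $s(x,y)$, and a
\emph{cell atom} is a formal expression $\alpha(x,y)$, where $s\in S$,
$\alpha\in\Gamma$ and $x,y\in Y$. A \emph{piece} is one of the formal
expressions in the table below. Its arguments are elements of $Y$, not
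necessarily distinct, and $I=(s,\alpha;s',\beta,\beta')$ is an instruction.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
piece & consumes & produces\\\hline
$\Start(x,y)$ & & $s_{\mathrm{in}}(x,y)$, \ $\alpha_{\mathrm{in}}(x,y)$\\
$\Step_I(x,x',y,y',y'')$ & $s(x,y)$, \ $\alpha(x,x')$ &
  $s'(x',y'')$, \ $\beta(y,y')$, \ $\beta'(y',y'')$\\
$\Stop(x,y)$ & $s_{\mathrm{acc}}(x,y)$ & \\
$\Drop_\alpha(x,y)$ & $\alpha(x,y)$ &
\end{tabular}
\end{center}
A \emph{role} is one of the eight elements of
\[
\{\text{produced},\text{consumed}\}\times\{\text{control},\text{cell}\}
\times\{\text{first},\text{second}\},
\]
and a \emph{key} is a pair consisting of a role and an element of~$Y$. Each time
a piece produces or consumes an atom, it \emph{uses} two keys: one for each
argument of the atom, in the corresponding role.

A finite set of pieces is \emph{clean} if, in total, its members use no key more
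than once. It is \emph{closed} if the atoms produced by its members are exactly
the atoms consumed by its members.
\end{definition}

The cell atoms should be thought of as the links of the queue. A control atom
records the state, together with pointers to the front and the back of the
queue.

\begin{claim}\label{cl:run}
For each accepting run of length $m$, there is a clean closed set of $2m+3$
pieces over $X$ that has no non-empty proper closed subset.
\end{claim}

\begin{proof}
Let the run be $I_1,\dotsc,I_m$, with the notation of
Definition~\ref{def:machine}. Choose distinct variables $x_1,\dotsc,x_{2m+2}$
and take the pieces
\begin{gather*}
\Start(x_1,x_2),\qquad
\Step_{I_i}(x_i,x_{i+1},x_{2i},x_{2i+1},x_{2i+2})\quad(1\le i\le m),\\
\Stop(x_{m+1},x_{2m+2}),\qquad
\Drop_{\alpha_j}(x_j,x_{j+1})\quad(m+1\le j\le2m+1).
\end{gather*}
The atoms involved are $s_i(x_{i+1},x_{2i+2})$, for $0\le i\le m$, and
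$\alpha_j(x_j,x_{j+1})$, for $1\le j\le2m+1$. Each is produced once and consumed
once. So the set is closed, and it is clean because the variables are distinct.

A closed subset that contains the producer or the consumer of an atom must
contain both. The control atoms link the $\Start$, $\Step$ and $\Stop$ pieces
together, and each $\Drop$ piece is linked to one of these by a cell atom. So a
non-empty closed subset contains every piece.
\end{proof}

\begin{claim}\label{cl:closed}
Every clean closed set $D$ is a disjoint union of closed sets, each of which has
size $2m+3$ for the length $m$ of some accepting run.
\end{claim}

\begin{proof}
Each atom that occurs in $D$ is produced exactly once and consumed exactly once.
Regard each cell atom $\alpha(x,y)$ of $D$ as an edge from $x$ to~$y$. As $D$ is
clean, no two of these edges have the same tail, and no two have the same head.

By following control atoms, we partition the $\Start$, $\Step$ and $\Stop$
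pieces of $D$ into \emph{threads} and \emph{loops}. A thread is a $\Start$
piece, followed by a sequence of $\Step$ pieces, followed by a $\Stop$ piece. A
loop is a cyclic sequence of $\Step$ pieces.

Consider a thread with $m$ steps. We have $m\ge1$, since
$s_{\mathrm{in}}\ne s_{\mathrm{acc}}$. The second argument of each control atom
is the head of the edge most recently produced, and is the tail of the next one.
So the edges produced by the thread are, in order,
\[
e_j=\alpha_j(x_j,x_{j+1}),\qquad j=1,\dotsc,2m+1,
\]
for some $\alpha_j$ and $x_j$. The $i$th step produces $e_{2i}$ and $e_{2i+1}$.
We check by induction that it consumes~$e_i$. The control atom that it consumes
has first argument $x_i$, so the edge that it consumes has tail~$x_i$. The only
such edge is $e_i$. The next control atom then has first argument $x_{i+1}$,
which continues the induction. It follows that the instructions along the thread
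form an accepting run of length~$m$.

Now suppose that there is a loop, and choose one with the least number $\ell$ of
steps. The edges that it consumes are distinct and form a closed walk. So they
form a directed cycle $C$ of length~$\ell$. Choose an edge of~$C$.

\smallskip
\emph{Case 1: the edge is produced by a thread.} Say that it is $e_j$. If $j>1$,
then $e_{j-1}$ is the only edge with head $x_j$, and so also lies on~$C$. Hence
$e_1$ lies on $C$. But $e_1$ is consumed by the first step of the thread, not by
the loop. This is a contradiction.

\smallskip
\emph{Case 2: the edge is produced by a loop.} Say that this loop has $\ell'$
steps, so that $\ell'\ge\ell$. The edges that it produces form a directed cycle
of length $2\ell'$. This cycle shares an edge with $C$, and so is equal to~$C$.
Thus $\ell=2\ell'$, which is again a contradiction.

\smallskip
So there are no loops. Every $\Step$ piece therefore consumes an edge of its own
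thread, and the remaining edges $e_{m+1},\dotsc,e_{2m+1}$ of each thread are
consumed by $\Drop$ pieces. This accounts for all the $\Drop$ pieces of $D$. A
thread together with its $m+1$ $\Drop$ pieces is a closed set of size $2m+3$.
\end{proof}

We can now define the tile theory.

\begin{definition}\label{def:theory}
For a set $Y$, consider the vector space over $\mathbb F_2$ whose basis consists
of all pieces and all atoms over~$Y$. For a piece $p$, let $\partial p$ be the
sum of all the atoms that $p$ consumes or produces, counted with multiplicity.
We introduce three kinds of tiles. Each tile $g$ uses some keys and has a vector
$\vc(g)$.
\begin{itemize}
\item For each piece $p$ and each \emph{color} $i\in\{0,1\}$, there is a tile
  $p^i$. It uses the same keys as $p$, and $\vc(p^i):=p+i\,\partial p$.
\item For each key $\kappa$, there is a \emph{key tile} $K(\kappa)$. It uses
  $\kappa$ once, and $\vc(K(\kappa)):=0$.
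\item For each key $\kappa$ and each piece or atom $b$, there is a \emph{repair
  tile} $R(\kappa,b)$. It uses $\kappa$ twice, and $\vc(R(\kappa,b)):=b$.
\end{itemize}
The type of a tile is what remains when the elements of $Y$ are erased from it.
So there are finitely many types, each of arity at most~$6$.

For a pile $P$, let $\vc(P)$ be the sum of the vectors of its tiles, and let
$\use_P(\kappa)$ be the total number of times that its tiles use the
key~$\kappa$. Write $P\equiv P'$ if
\[
\vc(P)=\vc(P')\quad\text{and}\quad
\min(2,\use_P(\kappa))=\min(2,\use_{P'}(\kappa))\ \text{ for every key }\kappa.
\]
\end{definition}

\begin{claim}\label{cl:theory}
The relation $\equiv$ is a tile theory, and it is decidable.
\end{claim}

\begin{proof}
It is clear that $\equiv$ is a decidable congruence and satisfies (T3). A map
$\sigma$ acts on keys, pieces and atoms. The coefficient of a basis element $b'$
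in $\vc(\sigma(P))$ is the sum of the coefficients in $\vc(P)$ of the preimages
of~$b'$. Likewise, $\use_{\sigma(P)}(\kappa')$ is the sum of the numbers
$\use_P(\kappa)$ with $\sigma(\kappa)=\kappa'$. Truncating the summands at $2$
does not affect the sum truncated at~$2$. This gives (T1).

If $P\not\equiv P'$, then they differ at some key, piece or atom. Let $Z$ be the
set of its variables, so that $\abs Z\le5$. Under a map $\sigma$ as in (T2),
this key, piece or atom is the only preimage of its image. So the difference
survives.
\end{proof}

Call a pile $P$ \emph{crowded} if $\use_P(\kappa)\ge2$ for some key~$\kappa$.
This property depends only on the $\equiv$-class of~$P$. The key tiles and
repair tiles are there to make crowded piles harmless.

\begin{claim}\label{cl:crowded}
Any two equivalent crowded piles are joined by $18$-moves.
\end{claim}

\begin{proof}
Let $P$ be a pile with $\use_P(\kappa)\ge2$. There is a subpile $A$ of $P$, with
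at most two tiles, that uses $\kappa$ at least twice. Since
$A\equiv A+2K(\kappa)$, one move adds two copies of $K(\kappa)$ to $P$. We keep
these two copies from now on.

For any tile $g$, we have
\[
g+2K(\kappa)\ \equiv\ \sum_\lambda\use_g(\lambda)\,K(\lambda)
 +\sum_{b}R(\kappa,b)+2K(\kappa),
\]
where $\lambda$ ranges over the keys and $b$ ranges over the basis elements that
occur in $\vc(g)$. The right side has at most $10+6+2$ tiles. Using these
relations, we reach a pile that consists of key tiles and tiles of the form
$R(\kappa,b)$. Now apply the relations
\[
2R(\kappa,b)+2K(\kappa)\equiv2K(\kappa)\qquad\text{and}\qquad
3K(\lambda)\equiv2K(\lambda)
\]
from left to right, for as long as possible. The resulting pile has
$\min(2,\use_P(\lambda))$ copies of each tile $K(\lambda)$, and one tile
$R(\kappa,b)$ for each $b$ that occurs in $\vc(P)$. So it depends only on
$\kappa$ and the $\equiv$-class of~$P$.
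\end{proof}

\begin{claim}\label{cl:uncrowded}
Let $P$ be a pile that is not crowded. Then the pieces that occur in $P$ form a
clean set $G$, and each occurs just once. The piles equivalent to $P$ are
exactly those obtained from $P$ by changing the color of every piece in some
closed subset of~$G$.
\end{claim}

\begin{proof}
The pile $P$ has no repair tiles. Every piece uses at least one key, so it
occurs at most once in $P$, counting both colors together. Thus $G$ is clean,
and $G$ is the set of pieces that occur in $\vc(P)$.

Let $P'\equiv P$. Then $P'$ is not crowded either, and so it has the same set
$G$ of pieces. By comparing the use of keys, we see that it also has the same
key tiles. So $P'$ is obtained from $P$ by changing the colors on some subset
$D$ of~$G$.

Changing the colors on a subset $D$ of $G$ preserves the use of keys, and adds
$\sum_{p\in D}\partial p$ to the vector. As $D$ is clean, each atom is produced
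at most once and consumed at most once in~$D$. So this sum is zero if and only
if $D$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:machine}]
We use the theory of Definition~\ref{def:theory}.

(1): Assume that every accepting run has length at most $m$, and let
$P\equiv P'$. If these piles are crowded, then Claim~\ref{cl:crowded} applies.
Otherwise, by Claim~\ref{cl:uncrowded}, they differ by a change of colors on a
clean closed set. By Claim~\ref{cl:closed}, this set is a disjoint union of
closed sets of size at most $2m+3$. Changing the colors on one of these is a
$(2m+3)$-move, by Claim~\ref{cl:uncrowded} applied to the corresponding subpile.
So the theory is $\max(18,2m+3)$-generated.

(2): Let $G$ be the set given by Claim~\ref{cl:run}, and let
$P_i:=\sum_{p\in G}p^i$, for $i\in\{0,1\}$. By Claim~\ref{cl:uncrowded}, the
$\equiv$-class of $P_0$ is exactly $\{P_0,P_1\}$. These two piles have no tile
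in common. So a move from one to the other must replace all $2m+3$ tiles.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two undecidability results}\label{sec:results}

In this section, we combine the two constructions.

\begin{theorem}[Undecidability of finite basedness]\label{thm:main}
From a Turing machine $T$ we can compute a finite total automatic algebra $\M_T$
with eleven letters such that $\M_T$ is finitely based if and only if\/ $T$
halts on only finitely many inputs. No algebra $\M_T$ is inherently non-finitely
based.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:queue}, Theorem~\ref{thm:machine} and
Theorem~\ref{thm:tiles} in turn, and let $\M_T$ be the resulting algebra. A
doubling machine has only finitely many accepting runs of each length. So $T$
halts on only finitely many inputs if and only if the accepting runs have
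bounded length. By Theorem~\ref{thm:machine}, this holds if and only if the tile
theory is bounded. By Theorem~\ref{thm:tiles}, that holds if and only if $\M_T$
is finitely based. The last statement is Theorem~\ref{thm:tiles}(3).
\end{proof}

\begin{corollary}\label{cor:hard}
The finite basis problem is $\Sigma^0_2$-hard for finite total automatic
algebras with eleven letters, and hence for finite $2$-step strongly solvable
groupoids. In either class, neither the finitely based members nor the
non-finitely based members can be recursively enumerated.
\end{corollary}

\begin{proof}
The set of machines that halt on only finitely many inputs is
$\Sigma^0_2$-complete \cite[IV.3.2]{Soare}, so neither it nor its complement is
recursively enumerable. Automatic algebras are $2$-step strongly solvable
by~\cite{KW}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:exact}
The level $\Sigma^0_2$ cannot be raised without using inherently non-finitely
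based algebras. To see this, consider the following condition on a finite
groupoid~$\M$:
\begin{quote}
there is $N\in\N$ such that every finite groupoid that satisfies all the
equations of $\M$ of length at most $N$ lies in the variety generated by~$\M$.
\end{quote}
Membership of a finite groupoid in this variety is decidable, by comparison with
a finite free algebra. So the condition is $\Sigma^0_2$. It clearly holds if
$\M$ is finitely based. Conversely, assume that it holds and that $\M$ is not
inherently non-finitely based. We can increase $N$ so that the equations of $\M$
of length at most $N$ define a locally finite variety. Such a variety is
generated by its finite members, and so these equations form a basis for~$\M$.
\end{remark}

\begin{theorem}[No computable bound]\label{thm:bound}
There is no computable function $f\colon\N\to\N$ such that every finitely based
finite automatic algebra $\M$ with eleven letters has a basis of equations of
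length at most $f(\abs M)$.
\end{theorem}

\begin{proof}
Suppose that there is such a function. Given a Turing machine, modify it to
obtain a machine $T$ that behaves in the same way on input $0$ and never halts
on any other input. Then $\M_T$ is finitely based, by Theorem~\ref{thm:main}.
Let $t$ be the number of types in the associated tile theory. By
Theorems~\ref{thm:tiles}(2) and~\ref{thm:machine}(2), the length $m$ of any
accepting run satisfies $2m+3\le t\,f(\abs{M_T})$. So a finite search decides
whether there is an accepting run, that is, whether the given machine halts on
input~$0$. This is impossible.
\end{proof}

\begin{remark}
By \cite[Theorem 2.5]{BDPW}, a finite automatic algebra is inherently
non-dualizable if it has a state $q$ and a letter $a$ with $qa\ne qa^{j+1}$ for
all $j\in\N$. In $\M_T$, this holds when $q$ is the class of the empty word,
since a word of length $1$ has the same ends as no other word. So the finite
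basis problem is already undecidable among the inherently non-dualizable
automatic algebras.

We have not tried to minimize the alphabet. With one letter, every finite
automatic algebra is finitely based, by Boozer~\cite[Theorem 1.12]{Boo}. We do
not know whether the problem is decidable for two letters. Nor do we know
whether the inherently non-finitely based finite automatic algebras can be
recognized.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}

Here we prove the fact about doubling machines that was used in
Section~\ref{sec:machine}. The idea of computing with a queue goes back to
Post~\cite{Post}.

\begin{prop}
From a Turing machine $T$ we can compute a doubling machine whose accepting runs
are in bijection with the inputs on which $T$ halts.
\end{prop}

\begin{proof}
We can assume that $T$ is deterministic, has a one-way infinite tape with a left
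end marker, and takes its input $j\ge0$ in unary. Write a configuration of $T$
as a word $c_1\dotsm c_n$ that covers the head and all non-blank cells, with the
state of $T$ attached to the scanned symbol. The initial configuration on input
$j$ is then $c\,1^j$, for a fixed symbol~$c$. The next configuration after
$c_1\dotsm c_n$ can be written as $c'_1\dotsm c'_{n+1}$, where $c'_i$ depends
only on $c_{i-1}$, $c_i$ and $c_{i+1}$, with missing symbols read as blanks.

We first describe a queue machine in which each instruction removes one symbol
and appends \emph{at most} two. It has three extra symbols $\diamond$, $\#$
and~$\$$, and it works in two phases.

\smallskip
\emph{Phase 1.} The machine removes $\alpha_{\mathrm{in}}$ and appends
$c\,{\diamond}$. From then on, it copies each symbol $c$ or $1$ from the front
of the queue to the back. On removing $\diamond$, it either appends
$1\,{\diamond}$ and continues, or appends $\#\,\$$ and enters Phase~2. For each
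$j\ge0$, there is exactly one way to enter Phase~2 with the queue
$c\,1^j\,\#\,\$$.

\smallskip
\emph{Phase 2.} This phase is deterministic. One pass through the queue turns
$c_1\dotsm c_n\,\#\,\$$ into $c'_1\dotsm c'_{n+1}\,\#\,\$$. The machine holds
the last two symbols of the current pass in its state. It appends nothing on
removing $c_1$, appends $c'_i$ on removing $c_{i+1}$, appends $c'_nc'_{n+1}$ on
removing $\#$, and appends $\#\,\$$ on removing~$\$$. However, if it removes a
symbol that carries a halting state of $T$, then it instead enters
$s_{\mathrm{acc}}$, for which there are no instructions.

\smallskip
The accepting runs of this machine are in bijection with the inputs on which $T$
halts. Now add a dummy symbol $\circ$, use it to pad each appended word to
length two, and add the instruction $(s,\circ;s,\circ,\circ)$ for each state
$s\ne s_{\mathrm{acc}}$. The new machine is forced to process the dummy symbols
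as they arrive, and reaches each genuine symbol in its queue after finitely many
steps. So deleting the dummy steps gives a bijection between the accepting runs
of the two machines. In the new machine, the $i$th instruction of a run removes
the $i$th symbol ever placed in the queue, and appends the $2i$th and
$(2i+1)$st. So its accepting runs are those of Definition~\ref{def:machine}.
\end{proof}

\end{document}
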